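\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\def\ba{\mathbf{a}}
\def\be{\mathbf{e}}
\def\fg{\mathfrak{g}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Sharp rate in the CLT and LLT for the stadium]{Sharp rate in the central limit theorem and local limit theorem for the Bunimovich stadium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of convergence in the B\'alint--Gou\"ezel central limit theorem for the stadium billiard, for both the map and the flow, by expanding the distribution function to every order in $1/\log n$. After a suitable normalization, the terms of the expansion depend neither on the table nor on the observable. In particular, the distance to the nearest Gaussian law is asymptotic to $c_*/\log n$ with a universal constant $c_*>0$. We also prove the mixing local limit theorem for the map, under an aperiodicity condition which is necessary and which we verify for the length of the trajectory. The proofs carry the refined eigenvalue expansion of P\`ene and Terhesiu for Lorentz gases with infinite horizon over to a system that mixes slowly and whose long excursions come in clusters.
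\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The Bunimovich stadium}
The stadium is the plane domain bounded by two semicircles and two parallel segments. A point particle moves inside it at unit speed and is reflected elastically at the boundary. Bunimovich \cite{Bun} discovered that this system is chaotic although the table is convex. It is also a standard model of intermittency: a particle that hits the flat sides almost perpendicularly needs many bounces to cross the table. Because of these bouncing ball orbits, the correlations of the collision map $T$ decay only at the rate $1/n$ \cite{Mar,CZ05,CZ08,BG}. We write $\mu$ for the smooth invariant probability measure of $T$, and $S_nf=\sum_{j<n}f\circ T^j$.

\subsection*{Previous results: central limit theorem (CLT) and local limit theorem (LLT)}
Let $f$ be a centered H\"older observable whose average $I$ over the bouncing ball orbits is not zero. B\'alint and Gou\"ezel \cite{BG} proved in 2006 that
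\begin{equation}\label{BGCLT}
\frac{S_nf}{\sqrt{\sigma^2n\log n}}\ \Longrightarrow\ \mathcal N(0,1),
\end{equation}
with an explicit constant $\sigma^2$. The version for the flow is in \cite{BM}, and the functional version is in \cite{LMM}. To our knowledge, neither a speed of convergence in \eqref{BGCLT} nor a local version of it has been obtained.

More is known for the Lorentz gas with infinite horizon, where the same normalization appears. Sz\'asz and Varj\'u \cite{SV} proved the LLT, and P\`ene and Terhesiu \cite{PT} found its error term. Local large deviations \cite{MPT} and a law of the iterated logarithm \cite{BT} followed. In that model the map mixes exponentially and the observable is unbounded, whereas in the stadium the observable is bounded and the map mixes slowly. For slowly mixing maps, Gou\"ezel \cite{Gou} proved rates and LLTs when the return time is square integrable; see also \cite{MPT2} for mixing LLTs in the stable regime. The stadium lies on the boundary between these two regimes.

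\subsection*{Speed of convergence in the CLT (see Theorem~\ref{THMCLT} and Corollary~\ref{CORrate})}
We show that the Kolmogorov distance between the two sides of \eqref{BGCLT} is asymptotic to
\[
\frac1{\sqrt{8\pi e}}\,\frac{\log\log n}{\log n}.
\]
A better normalization reduces the error to the order $1/\log n$, and no centering or scaling can improve on this order. Both facts follow from an expansion of the distribution function to every order. The same expansion holds in continuous time (Theorem~\ref{THMflow}).

\subsection*{Mixing LLT (see Theorem~\ref{THMLLT})}
For aperiodic $f$ with $I\ne0$ and every bounded interval $J$, we prove that
\[
\sqrt{2\pi\sigma^2n\log n}\int v_1\,\mathbf 1_J(S_nf)\,v_2\circ T^n\,d\mu\ \longrightarrow\ |J|\int v_1\,d\mu\int v_2\,d\mu .
\]
The theorem also covers the case $I=0$, with the normalization $\sqrt n$. It applies to the distance travelled in $n$ collisions, in every stadium (Proposition~\ref{PROPaper}).

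\subsection*{Study of clusters of long crossings (see Lemma~\ref{LEMcoupling})}
A crossing of the table with $m$ bounces is always followed by one with roughly between $m/3$ and $3m$ bounces. The successive ratios behave like independent variables, as observed in \cite{AHO} and exploited in \cite{BG,CZ08}. We need a quantitative form of this picture. We show that, up to a polynomially smaller error, the rest of the cluster has length $mZ$, where $Z$ is an explicit random series independent of $m$.

\subsection*{Method of proof and main challenges}
Our strategy is that of \cite{PT}, which builds on \cite{BG,SV}. On the base of a Young tower, the norm of a weighted transfer operator is controlled by an integral of the weight. Hence the leading eigenprojector can be expanded even though the variance is infinite. The leading eigenvalue then splits into a one-step characteristic function and a cross term. In \cite{PT} the cross term is $O(t^2)$, because two long flights rarely occur close together. This identifies the eigenvalue beyond its main term $t^2\log(1/|t|)$.

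Three new difficulties arise in the stadium. First, long crossings always occur together, so the cross term is as large as the main term. We subtract from it the contribution of the model $mZ$, which can be computed, and prove that the remainder has the integrability used in \cite{PT}. Second, a H\"older observable is not constant on stable curves, and $T$ does not contract these curves at a uniform rate. We therefore keep the stable direction and use a space of functionals in the spirit of \cite{BKL}. Third, $T$ has no spectral gap. We return from the base to $T$ by an operator renewal equation, as in \cite{Sar,Gou}, at the cost of an error $O(n^{-2/3})$.

\subsection*{Outline of the paper}
Section~\ref{SECmain} contains the main results. In Section~\ref{SECkey} we list the known facts that we use and state three key estimates. The first is proved in Section~\ref{SECcluster}, by a study of the clusters. Section~\ref{SECop} introduces the twisted operators, and Section~\ref{SEClambda} proves the other two estimates. The limit theorems are deduced in Section~\ref{SECproofs}. Aperiodicity and one elementary geometric bound are treated in the appendices.

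\section{Model and main results}\label{SECmain}

Fix $\ell>0$. The stadium $Q$ is the union of the rectangle $[0,\ell]\times[-1,1]$ and of two half-discs of radius $1$, called caps. The collision space is $M=\partial Q\times[-\frac\pi2,\frac\pi2]$, with coordinates $(r,\theta)$ given by arclength and by the angle with the normal. The map $T$ preserves $d\mu=\frac{\cos\theta\,dr\,d\theta}{4(\pi+\ell)}$ and is mixing \cite{Bun,CM}. We write $\mu(v)=\int v\,d\mu$, and $A\ll B$ means $A=O(B)$.

Let $M_1,\dots,M_4$ be the parts of $M$ over the two semicircles and the two segments. We denote by $\cF$ the space of real functions $f(x)=\mathsf f(x,Tx)$, where $\mathsf f$ is H\"older on each $M_i\times M_j$. It contains all H\"older functions on $M$, as well as the free path $\tau$. For $f\in\cF$ set
\[
I=\frac1{2\ell}\int_{\text{segments}}f(r,0)\,dr,\qquad
c_\ell=\frac{4+3\log3}{4-3\log3}\cdot\frac{\ell^2}{4(\pi+\ell)},\qquad \sigma^2=c_\ell I^2 .
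\]
Replacing $f$ by $-f$, we may assume $I\ge0$. Proposition~\ref{PROPlambda} attaches to each such centered $f$ a second real constant $\kappa$. If $\sigma^2>0$ or $\kappa>0$, then for large $n$ we let $b_n$ be the largest solution of
\begin{equation}\label{defbn}
b_n^2=2n(\sigma^2\log b_n+\kappa),\qquad\text{and we set}\quad\eta_n=\sigma^2n/b_n^2 .
\end{equation}
When $I>0$,
\begin{equation}\label{sizebn}
\eta_n^{-1}=\frac{b_n^2}{\sigma^2n}=\log n+\log\log n+O(1).
\end{equation}
Implicit normalizations of this kind are familiar for independent variables \cite{KK,BoG}, and were used for the Lorentz gas in the physics literature \cite{ZPFDB}. With the principal branch of the logarithm, define
\[
\fg_k(y)=\frac1{2\pi\,k!}\int_\R e^{-iuy}\big(u^2\log(-iu)\big)^ke^{-u^2/2}\,du,\qquad \Phi_k(y)=\int_{-\infty}^y\fg_k .
\]
Each $\fg_k$ is real and bounded. It is also integrable, since its Fourier transform and the derivative of that transform are in $L^2$. The function $\Phi_0$ is the standard normal distribution function.

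\begin{theo}[Expansion in the CLT]\label{THMCLT}
Let $f\in\cF$ be centered with $I>0$, and let $v\in\cF$ be a probability density. For every $K\ge0$, uniformly in $y\in\R$,
\begin{equation}\label{EQCLT}
\int_Mv\,\mathbf 1_{\{S_nf\le b_ny\}}\,d\mu=\sum_{k=0}^K\eta_n^k\,\Phi_k(y)+O\big((\log n)^{-K-1}\big).
\end{equation}
\end{theo}

\begin{cor}[Sharp rates]\label{CORrate}
Let $f\in\cF$ be centered with $I>0$. Then
\begin{align}
\sup_y\Big|\mu\big(S_nf\le y\sqrt{\sigma^2n\log n}\big)-\Phi_0(y)\Big|&\sim\frac1{\sqrt{8\pi e}}\frac{\log\log n}{\log n},\label{rate1}\\
\inf_{a\in\R,\ b>0}\ \sup_y\big|\mu(S_nf\le a+by)-\Phi_0(y)\big|&\sim\frac{c_*}{\log n},\label{rate2}
\end{align}
where $c_*=\min_{a,c\in\R}\sup_y|\Phi_1(y)+(a+cy)\fg_0(y)|>0$. Moreover
\[
\mu(S_nf\le0)=\frac12+\frac{1+o(1)}{2\log n}.
\]
\end{cor}

\begin{theo}[Continuous time]\label{THMflow}
Let $(\phi_s)$ be the billiard flow on $Q\times S^1$, with its Liouville probability measure. Let $\mathsf F$ be a centered H\"older function on $Q\times S^1$, so that $f=\int_0^\tau\mathsf F\circ\phi_s\,ds$ is a centered element of $\cF$. Assume that $I>0$. Then, with $n=\lfloor\mathsf t/\mu(\tau)\rfloor$, the probability that $\int_0^{\mathsf t}\mathsf F\circ\phi_s\,ds\le b_ny$ admits the expansion \eqref{EQCLT} as $\mathsf t\to\infty$.
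\end{theo}

We call $f$ \emph{aperiodic} if, for every $s\in\R$ and $t\ne0$, the equation $w\circ T=e^{is+itf}w$ has no measurable solution $w$ of modulus one.

\begin{theo}[Mixing local limit theorem]\label{THMLLT}
Let $f\in\cF$ be centered, with $I\ge0$.
\begin{itemize}
\item[(a)] If $f$ is aperiodic, then $\sigma^2>0$ or $\kappa>0$. Moreover, for all $v_1,v_2\in\cF$ and every bounded interval $J$, uniformly in $y\in\R$,
\begin{equation}\label{EQLLT}
b_n\int_Mv_1\,\mathbf 1_J(S_nf-y)\,v_2\circ T^n\,d\mu=|J|\,\mu(v_1)\mu(v_2)\,\fg_0(y/b_n)+o(1).
\end{equation}
\item[(b)] Let $f$ be aperiodic, and let $g$ be a continuous integrable function whose Fourier transform is Lipschitz and compactly supported. For every $K\ge0$, uniformly in $y\in\R$,
\[
b_n\int_Mv_1\,g(S_nf-y)\,v_2\circ T^n\,d\mu=\mu(v_1)\mu(v_2)\Big(\int_\R g\Big)\sum_{k=0}^K\eta_n^k\,\fg_k\Big(\frac y{b_n}\Big)+O\big((\log n)^{-K-1}\big).
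\]
\item[(c)] Conversely, if \eqref{EQLLT} holds for all $v_1,v_2,J$ with some sequence $b_n\to\infty$, then $f$ is aperiodic.
\end{itemize}
\end{theo}

We do not claim an error term for intervals, and we do not treat lattice valued observables. The next result shows that aperiodicity is typical.

\begin{prop}\label{PROPaper}
The elements of $\cF$ that are not aperiodic lie in a linear subspace that does not contain $\tau$. In particular, $\tau-\mu(\tau)$ is aperiodic for every $\ell>0$, and for each $f\in\cF$ the function $f+a\tau$ is aperiodic for all real $a$ with at most one exception.
\end{prop}

\section{Key technical estimates}\label{SECkey}

Let $X\subset M$ be the set of collisions with a semicircle such that the previous collision was not with that semicircle. Let $R$ be the first return time to $X$, let $F=T^R$, and let $\mu_X=\mu(\cdot\,|X)$. By the work of Markarian \cite{Mar} and of Chernov and Zhang \cite{CZ05}, the theory of \cite{Young,Ch} applies to $F$. We use the following standard facts; see also \cite[Section 2]{BG} and \cite[Chapter 8]{CM}.

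By an unstable manifold we mean a homogeneous local unstable manifold of $F$. Its image under $F^j$ is cut by the singularities into \emph{components}, which are again unstable manifolds. There is $\gamma\in(0,1]$ such that the following hold.
\begin{itemize}
\item[(U1)] (Defocusing.) After a reflection in a semicircle, the infinitesimal beam of rays tangent to an unstable manifold focuses within distance $1$.
\item[(U2)] Up to a null set, $X$ is partitioned into unstable manifolds. The conditional measures of $\mu_X$ are bounded by a constant times normalized arclength. The manifolds of length less than $\eps$ have total measure $O(\eps^\gamma)$.
\item[(U3)] (Growth lemma.) Let $W$ be an unstable manifold and $j\ge0$. The set of $x\in W$ such that $F^jx$ lies on a component of $F^jW$ of length less than $\eps$ has arclength $O(\eps^\gamma)$, uniformly in $W$ and $j$.
\end{itemize}

Next, $F$ is modelled by a Young tower with exponential tails. Its base $Y\subset X$ lies over one semicircle. It is the intersection of a family of disjoint unstable manifolds and a family of disjoint stable manifolds. These leaves have lengths bounded below, and two leaves from different families meet exactly once.

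We use the natural extension of the base. This is a full shift $G$ on $\Sigma=\mathcal A^\Z$, with $\mathcal A$ countable, together with an ergodic invariant probability measure $\PP$ of full support and a map $\pi:\Sigma\to Y$ defined almost everywhere. We write $\xi=(\xi^-,\xi^+)\in\Sigma^-\times\Sigma^+$, with past $\xi^-=(\xi_i)_{i<0}$ and future $\xi^+=(\xi_i)_{i\ge0}$. For some $\vartheta\in(0,1)$ the following hold.
\begin{itemize}
\item[(Y1)] We have $\pi\circ G=F^N\circ\pi$, where $N=N(\xi_0)\ge1$ has an exponential tail. Moreover $\mu_X=(\E N)^{-1}\sum_{j\ge0}(F^j\circ\pi)_*(\mathbf 1_{\{N>j\}}\PP)$.
\item[(Y2)] The sequence of sets $M_i$ visited by the $T$-orbit from $\pi\xi$ to $\pi G\xi$ depends only on $\xi_0$.
\item[(Y3)] If $\xi_i=\xi_i'$ for $|i|\le k$, then $d(F^j\pi\xi,F^j\pi\xi')\ll\vartheta^k$ for $0\le j\le N$. The unstable leaf of $\pi\xi$ is determined by $\xi^-$. The stable leaf of $\pi\xi$ and the future $\xi^+$ determine each other.
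\item[(Y4)] For a word $\ba\in\mathcal A^n$, let $p_\ba(\xi^+)=\PP\big((\xi_{-n},\dots,\xi_{-1})=\ba\,\big|\,\xi^+\big)$. Then $\log p_\ba$ varies by $O(\vartheta^k)$ on each cylinder of length $k\ge0$, uniformly in $n$ and $\ba$. In particular $p_\ba\asymp\PP[\ba]$.
\end{itemize}

The return time for $T$ and the induced observable are
\[
\varphi=\sum_{j<N}R\circ F^j\circ\pi,\qquad \hat f=(S_\varphi f)\circ\pi .
\]
By (Y2), $\varphi$ depends only on $\xi_0$. Put $\bar\varphi=\E\varphi$. By (Y1) and Kac's formula,
\begin{equation}\label{Kac}
\bar\varphi=\frac{\E N}{\mu(X)},\qquad \mu=\bar\varphi^{-1}\sum_{j\ge0}(T^j\circ\pi)_*(\mathbf 1_{\{\varphi>j\}}\PP).
\end{equation}
We also have
\begin{equation}\label{moments}
g\in L^q(\mu_X)\quad\Longrightarrow\quad\sum_{j<N}|g|\circ F^j\circ\pi\in L^p(\PP)\quad\text{for all }1\le p<q.
\end{equation}
Indeed, the sum divided by $N$ is in $L^q$ by (Y1), and $N$ has moments of every order.

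Throughout, $\psi(x)=1+ix-e^{ix}$, and $\eps$ denotes a small positive constant that may decrease from one statement to the next.

\begin{prop}\label{PROPphi}
We have $\varphi\in L^p(\PP)$ for all $p<2$. There is $\kappa_0\in\R$ such that, as $t\to0$,
\[
\E\,\psi(t\varphi)=\bar\varphi\,t^2\big(\kappa_0-c_\ell\log(-it)\big)+O(|t|^{2+\eps}).
\]
\end{prop}

In Section~\ref{SECop} we construct the transfer operator $L_{s,t}$ of $G$ twisted by $e^{is\varphi+it\hat f}$. For $(s,t)$ near $(0,0)$ it has a simple leading eigenvalue $\lambda(s,t)$.

\begin{prop}\label{PROPlambda}
Let $f\in\cF$ be centered with $I\ge0$. There is $\kappa\in\R$ such that, as $t\to0$,
\[
1-\lambda(0,t)=\bar\varphi\,t^2\big(\kappa-\sigma^2\log(-it)\big)+O(|t|^{2+\eps}).
\]
If $I=0$ and $f$ is aperiodic, then $\kappa>0$.
\end{prop}

\begin{prop}\label{PROPchar}
Let $f\in\cF$ be centered with $I\ge0$, let $v_1,v_2\in\cF$, and set
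\[
C_n(t)=\int_Mv_1\,e^{itS_nf}\,v_2\circ T^n\,d\mu .
\]
\begin{itemize}
\item[(a)] Suppose that $\sigma^2>0$ or $\kappa>0$. There are $\delta>0$ and a function $\Lambda(t)=t^2(\kappa-\sigma^2\log(-it))+O(|t|^{2+\eps})$ such that, uniformly in $|t|\le\delta$ and $n\ge1$,
\[
C_n(t)=\big(\mu(v_1)\mu(v_2)+O(|t|^{3/4})\big)e^{-n\Lambda(t)}+O(n^{-2/3}).
\]
\item[(b)] If $f$ is aperiodic, then $C_n(t)=O(n^{-2/3})$, uniformly on compact subsets of $\R\setminus\{0\}$.
\end{itemize}
\end{prop}

\section{Estimate of the length of clusters: proof of Proposition~\ref{PROPphi}}\label{SECcluster}

\subsection{The return map near the bouncing ball orbits}
Before a collision $x\in X$, the particle crosses the rectangle at a constant angle $\omega(x)\in(0,\frac\pi2]$ with the vertical. It then enters the cap through its diameter at a height $y(x)\in(-1,1)$, which we measure in the direction of the vertical motion. There are two caps and two vertical directions, so $(y,\omega)$ identifies $X$, up to a null set, with four copies of $(-1,1)\times(0,\frac\pi2)$. Conservation of flux gives $\cos\theta\,dr\,d\theta=\sin\omega\,dy\,d\omega$. Hence
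\begin{equation}\label{muX}
\mu(X)=\frac2{\pi+\ell},\qquad d\mu_X=\tfrac18\sin\omega\,dy\,d\omega .
\end{equation}
Set $\bar z=\ell/(4\sin\frac\omega2)$ and $z=\bar z\circ F$. By \eqref{muX}, these variables have an exact Pareto law:
\begin{equation}\label{Pareto}
\mu_X(z>m)=z_0^2/m^2\quad\text{for }m\ge z_0:=\ell/\sqrt8 .
\end{equation}

Between $x$ and $Fx$ there are $R_c(x)$ collisions with the semicircle, followed by $\frac\ell2\cot\omega(Fx)+O(1)=z(x)+O(1)$ collisions with the segments. If $R_c(x)\ge n$, then $\frac\pi2-|\theta|$ and the distance from $r$ to an end of the semicircle are both $O(1/n)$. Thus $\mu_X(R_c\ge n)\ll n^{-3}$, and
\begin{equation}\label{Rz}
R_c\in L^{5/2}(\mu_X),\qquad R-z\in L^{5/2}(\mu_X).
\end{equation}
By \eqref{Pareto}, \eqref{Rz} and \eqref{moments}, $R$ and $\varphi$ are in $L^p$ for all $p<2$.

\begin{lem}\label{LEMmap}
Let $\omega<\pi/6$ and $\theta=\arcsin(y\sin\omega)$. Then $(y_1,\omega_1)=F(y,\omega)$ is given by
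\[
\omega_1=\max(\omega-2\theta,\,4\theta-\omega),\qquad y_1=\pm\frac{\sin\theta}{\sin\omega_1}+\ell\cot\omega_1\pmod 2 .
\]
The sign is constant on each of the two branches $\theta<\omega/3$ and $\theta>\omega/3$. In particular, $\omega/3\le\omega_1\le3\omega$.
\end{lem}

\begin{proof}
By symmetry, suppose that the particle enters the right cap moving upwards. Measure angles clockwise from the upward vertical. The particle has direction $\omega$ and meets the circle at the point of angle $\omega-\theta$, with $|\theta|<\omega$. Each reflection rotates both the direction and the next point of intersection with the full circle by $\pi-2\theta$. So the second and third points of intersection have angles $\pi+\omega-3\theta$ and $2\pi+\omega-5\theta$.

If $\theta<\omega/3$, the second point lies on the missing half of the circle, and the particle leaves with direction $\pi+\omega-2\theta$. If $\theta>\omega/3$, the second point lies on the semicircle and the third does not, so it leaves with direction $2\pi+\omega-4\theta$. This gives $\omega_1$. Conservation of angular momentum about the centre shows that the particle leaves the cap at height $\pm\sin\theta/\sin\omega_1$. After unfolding the reflections in the segments, crossing the rectangle adds $\ell\cot\omega_1$ to the height.
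\end{proof}

Fix a small $\omega_*>0$. A \emph{flat curve} $W$ is the graph of a $C^1$ function $y\mapsto\omega(y)\le\omega_*$ over a subinterval of $(-1,1)$, with $|d\omega/dy|\le2\omega^2/\ell$. It is \emph{full} if the interval is $(-1,1)$. Its \emph{level} is $\omega_W=\sup_W\omega$, and $\mathsf P_W$ denotes the normalized measure $dy$ on $W$. Note that $1/\omega$ varies by $O(1)$ on $W$. Also, arclength on $W$ in the coordinates $(r,\theta)$ is comparable to $\omega_W\,dy$.

By (U1), the rays tangent to an unstable manifold emanate from a point at distance at least $\ell/\sin\omega-1$ behind their entry into the cap. Therefore $|d\omega/dy|\le\sin\omega/(\ell/\sin\omega-1)$ along such a manifold. Consequently,
\begin{equation}\label{LUMflat}
\text{an unstable manifold through a point with small $\omega$ is flat, of length $O(\omega)$.}
\end{equation}
In particular, $\inf_Y\omega>0$.

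Set $h(y)=\max(1-2y,4y-1)$.

\begin{lem}\label{LEMflat}
A flat curve $W$ of level at most $\omega_*/3$ splits into arcs $W_i$ whose images, the components of $FW$, are flat curves. All but at most four of these images are full. On $W$ we have $\omega_1/\omega=h(y)+O(\omega_W)$ and $|dy_1/dy|\asymp1/\omega_W$. On each $W_i$, this derivative is constant up to a factor $1+O(\omega_W)$.
\end{lem}

\begin{proof}
Along $W$ we have $\theta=y\omega+O(\omega^3)$ and $d\theta/dy=\omega(1+O(\omega))$. So each branch of Lemma~\ref{LEMmap} meets $W$ in at most one arc. On this arc, $d\omega_1/dy=c\,\omega(1+O(\omega))$ with $c=-2$ or $c=4$. The term $\sin\theta/\sin\omega_1$ has derivative $O(1)$, so
\[
\frac{dy_1}{dy}=-\frac{c\,\ell}{\omega\,h(y)^2}\big(1+O(\omega)\big),\qquad\frac{d\omega_1}{dy_1}=-\frac{\omega_1^2}{\ell}\big(1+O(\omega)\big).
\]
Cut each of the two arcs where the lift of $y_1$ to $\R$ is an odd integer. The pieces have $y$-length $O(\omega_W)$, and only the end pieces can fail to have a full image.
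\end{proof}

\subsection{The beginning and the end of a cluster}
If $y$ is uniform on $(-1,1)$, then $h(y)$ is uniform on $(\frac13,3)$. Let $\zeta_1,\zeta_2,\dots$ be independent with this law, and set
\[
Z_k=\sum_{j=1}^k\frac1{\zeta_1\cdots\zeta_j},\qquad Z=Z_\infty,\qquad\rho=\E\,\zeta_1^{-1}=\tfrac34\log3<0.83 .
\]
Since $\E\zeta_1^{-2}=1$, convexity gives $\E\zeta_1^{-p}<1$ for $0<p<2$. Hence $Z\in L^p$ for all $p<2$, and
\begin{equation}\label{EZ}
1+2\E Z=\frac{1+\rho}{1-\rho}=\frac{4+3\log3}{4-3\log3}.
\end{equation}
We write $d_1$ for the Kantorovich distance between laws on $\R$, that is, the supremum of the differences of the integrals of $1$-Lipschitz functions.

\begin{lem}\label{LEMbegin}
Let $W$ be a full flat curve with $3^k\omega_W\le\omega_*$, and let $\Xi_k=\sum_{j=1}^k\omega/(\omega\circ F^j)$. The $d_1$-distance between the law of $\Xi_k$ under $\mathsf P_W$ and the law of $Z_k$ is $O(9^k\omega_W)$.
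\end{lem}

\begin{proof}
Let $e_k(\omega_0)$ be the supremum of this distance over the curves of level at most $\omega_0$, so that $e_0=0$. We have $\Xi_k=\frac\omega{\omega_1}(1+\Xi_{k-1}\circ F)$, and both $\Xi_k$ and $Z_k$ are at most $3^{k+1}$. Let $\chi$ be $1$-Lipschitz with $\chi(0)=0$. We compute $\int\chi(\Xi_k)\,d\mathsf P_W$ using Lemma~\ref{LEMflat}.

The arcs whose image is not full contribute $O(3^k\omega_0)$. On every other arc $W_i$, choose a point of height $y^{(i)}$. Replace $\omega/\omega_1$ by $1/h(y^{(i)})$, and replace $F_*\mathsf P_{W_i}$ by $\mathsf P_{FW_i}$. The total cost is $O(3^k\omega_0)$. Replacing $\Xi_{k-1}$ by $Z_{k-1}$ then costs at most $3e_{k-1}(3\omega_0)$. What remains is, up to $O(3^k\omega_0)$, a Riemann sum of mesh $O(\omega_0)$ for
\[
\frac12\int_{-1}^1\E\,\chi\Big(\frac{1+Z_{k-1}}{h(y)}\Big)\,dy=\E\,\chi(Z_k).
\]
Thus $e_k(\omega_0)\le C3^k\omega_0+3e_{k-1}(3\omega_0)$, and the lemma follows by iteration.
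\end{proof}

Put $k_m=\lfloor\frac14\log_3m\rfloor$. The next lemma replaces the double probability estimate of \cite{SV} used in \cite{PT}. In the stadium such an estimate can hold only after a delay.

\begin{lem}\label{LEMend}
There is $\eps>0$ such that, for every fixed $C_0$ and all $k_m<k\le C_0\log m$,
\[
\mu_X\big(m\le z<2m,\ z\circ F^k>m^{1-\eps}\big)\ll m^{-2-\eps}.
\]
\end{lem}

\begin{proof}
By invariance we may replace $z$ by $\bar z$. We take $\eps\le1/2$.

\emph{Reduction to full curves.} By (U2), the unstable manifolds of length less than $m^{-3/\gamma}$ have total measure $O(m^{-3})$. By \eqref{LUMflat}, those that meet $\{m\le\bar z<2m\}$ are flat of level $\asymp1/m$, and they have total measure $O(m^{-2})$. So it suffices to prove that
\begin{equation}\label{goalW}
\mathsf P_W(\bar z\circ F^k>m^{1-\eps})\ll m^{-\eps}
\end{equation}
for such a manifold $W$ of length at least $m^{-3/\gamma}$. Fix an integer $k_0\ge3/\gamma+1$. Consider the points of $W$ none of whose first $k_0$ images lies on a full component. By Lemma~\ref{LEMflat}, they form at most $4^{k_0}$ arcs of $y$-length $O(m^{-k_0})$, so their $\mathsf P_W$-measure is $O(1/m)$. The rest of $W$ is a union of arcs, each mapped with bounded distortion onto a full component by some $F^i$ with $i\le k_0$. Hence it is enough to prove \eqref{goalW} when $W$ is a full unstable manifold of level $\asymp1/m$ and $k_m-k_0<k\le C_0\log m$.

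\emph{Following the cluster.} Iterate $W$ for $k$ steps. Declare a component \emph{lost} if it is not full, \emph{stopped} if it is full of level at least $m^{-\gamma/4}$, and \emph{alive} otherwise. Only alive components are iterated further. By Lemma~\ref{LEMflat}, on each component so obtained the image of $\mathsf P_W$ is uniform in $y$ up to a factor $(1+Cm^{-\gamma/4})^k=1+o(1)$.

The total mass of the lost components is $O(km^{-\gamma/4})$.

On an alive component $W'$, the mean of $1/\omega_1$ is $(\rho+o(1))/\omega_{W'}$. So the integral of $\bar z\circ F^k$ over the points that are still alive at time $k$ is $O(m\,0.9^k)$. By Markov's inequality, these points contribute $O(m^\eps\,0.9^{k_m})$ to \eqref{goalW}.

A stopped component is an unstable manifold of length $\gg m^{-\gamma/4}$. By \eqref{LUMflat}, a point with $\bar z>m^{1/2}$ can only lie on a component of length $O(m^{-1/2})$. By (U3), the stopped components therefore contribute $O(m^{-\gamma/2+\gamma/4})$.

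All three contributions are $O(m^{-\eps})$ if $\eps$ is small.
\end{proof}

Let $\Delta=\{(\xi,j):0\le j<N(\xi)\}$, with its natural probability measure and expectation $\E_\Delta$. We regard functions on $X$ as functions on $\Delta$ through the map $(\xi,j)\mapsto F^j\pi\xi$, which preserves measure by (Y1). Let
\[
R^+(\xi,j)=\sum_{j<i<N}R(F^i\pi\xi).
\]
Since $R^+\le\varphi$, we have $R^+\in L^p(\Delta)$ for all $p<2$.

\begin{lem}\label{LEMcoupling}
On an extension of the probability space $\Delta$ there is a copy of $Z$, independent of $z$, such that $z\,(R^+-zZ)\in L^{1+\eps}$.
\end{lem}

\begin{proof}
Let $m$ be large and $A_m=\{m\le z<2m\}$. On $A_m$ we have $\omega\circ F^k\ll m^{-3/4}$ for $1\le k\le k_m+1$. So the orbit does not meet $Y$ at these times, and $R_c\circ F^k\le2$. Therefore $R^+$ contains all the terms of
\[
\sum_{k=1}^{k_m}R\circ F^k=z\,\Xi_{k_m}\circ F+O(m^{1/4}).
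\]
We bound the other terms. Choose $C_0$ so that $\E_\Delta[\varphi\,\mathbf 1_{\{N>C_0\log m\}}]\ll m^{-2}$, and let $k_m<k\le C_0\log m$. By \eqref{Rz} and H\"older's inequality, $\int_{A_m}|R-z|\circ F^k\,d\mu_X\ll m^{-6/5}$. By \eqref{Pareto}, $\int_Az\circ F^k\,d\mu_X\ll\mu_X(A)^{1/2}$ for every set $A$. Hence Lemma~\ref{LEMend} gives
\[
\int_{A_m}z\circ F^k\,d\mu_X\ll m^{1-\eps}m^{-2}+m^{-1-\eps/2}.
\]
Summing over $k$ and decreasing $\eps$, we get
\begin{equation}\label{firstL1}
\E_\Delta\big[\mathbf 1_{A_m}|R^+-z\,\Xi_{k_m}\circ F|\big]\ll m^{-1-\eps}.
\end{equation}

By \eqref{muX}, conditionally on $z$ the point $Fx$ is uniformly distributed on four segments $\{\omega=\text{const}\}$. These are full flat curves. By Lemma~\ref{LEMbegin}, the conditional law of $\Xi_{k_m}\circ F$ is therefore at $d_1$-distance $O(m^{-1/2}+\rho^{k_m})$ from the law of $Z$.

Now construct $Z$ by the quantile coupling with $R^+/z$, conditionally on $z$. Then $Z$ is independent of $z$. The quantile coupling realizes $d_1$, so \eqref{firstL1} and the triangle inequality give $\E_\Delta[\mathbf 1_{A_m}|R^+-zZ|]\ll m^{-1-\eps}$. Also $R^+-zZ\in L^{3/2}$. By interpolation, $\|\mathbf 1_{A_m}(R^+-zZ)\|_q\ll m^{-1-\eps/2}$ for $q>1$ close enough to $1$. It remains to multiply by $2m$ and to sum over the powers $m$ of $2$.
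\end{proof}

\subsection{Proof of Proposition~\ref{PROPphi}}
Telescoping along a column of $\Delta$ gives
\begin{equation}\label{telescope}
\E\,\psi(t\varphi)=\E N\cdot\E_\Delta\big[\psi(tR+tR^+)-\psi(tR^+)\big].
\end{equation}
The bracket equals $\psi(tR)-(e^{itR}-1)(e^{itR^+}-1)$. This is the splitting into a one-step term and a cross term used in \cite[Section 6]{PT}.

\emph{Comparison with the model.} For $a,b\ge0$ write
\[
\psi(ta+tb)-\psi(tb)=\tfrac{t^2}2(a^2+2ab)+\mathcal R_t(a,b).
\]
Let $\epsilon\in(0,1)$. Since $|\psi''(x)-1|\le2|x|^\epsilon$,
\[
|\partial_a\mathcal R_t|\le2|t|^{2+\epsilon}(a+b)^{1+\epsilon},\qquad|\partial_b\mathcal R_t|\le2|t|^{2+\epsilon}a(a+b)^\epsilon .
\]
Set $U=R+z+R^++zZ$, which is in $L^p$ for all $p<2$. Changing first $a$ and then $b$, we find
\[
|\mathcal R_t(R,R^+)-\mathcal R_t(z,zZ)|\le2|t|^{2+\epsilon}\big(|R-z|\,U^{1+\epsilon}+z\,|R^+-zZ|\,U^\epsilon\big).
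\]
For small $\epsilon$ the last factor is integrable, by \eqref{Rz}, Lemma~\ref{LEMcoupling} and H\"older's inequality. So is the difference of the quadratic parts, which equals $(R-z)(R+z+2R^+)+2z(R^+-zZ)$. Hence, with $P(t)=\E_\Delta\psi(tz)$ and a real constant $\kappa_1$,
\begin{equation}\label{compare}
\E_\Delta\big[\psi(tR+tR^+)-\psi(tR^+)\big]=\E\big[P(t+tZ)-P(tZ)\big]+\kappa_1t^2+O(|t|^{2+\epsilon}).
\end{equation}

\emph{Computation in the model.} We have $P(0)=P'(0)=0$. By \eqref{Pareto} and the classical formula for the exponential integral, for $t\ne0$,
\[
P''(t)=2z_0^2\int_{z_0}^\infty e^{itx}\frac{dx}x=2z_0^2\Big(\kappa_2-\log(-it)+\int_0^{z_0}(1-e^{itx})\frac{dx}x\Big),
\]
with $\kappa_2\in\R$. Therefore $P(t)=z_0^2t^2(\kappa_3-\log(-it))+P_1(t)$, where $\kappa_3\in\R$ and $|P_1'(t)|\ll|t|^{1+\epsilon}$ on all of $\R$. Since $Z\in L^{1+\epsilon}$, we get $\E|P_1(t+tZ)-P_1(tZ)|\ll|t|^{2+\epsilon}$. For the same reason, $(1+Z)^2\log(1+Z)-Z^2\log Z$ is integrable. Thus
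\[
\E\big[P(t+tZ)-P(tZ)\big]=t^2\big(\kappa_4-z_0^2(1+2\E Z)\log(-it)\big)+O(|t|^{2+\epsilon}),
\]
with $\kappa_4\in\R$. We insert this in \eqref{compare} and \eqref{telescope}. Finally, \eqref{Kac}, \eqref{muX} and \eqref{EZ} give $\E N\cdot z_0^2(1+2\E Z)=\bar\varphi\,c_\ell$. \qed

\section{Regularity and spectrum of the twisted operators}\label{SECop}

\subsection{The Banach space}
Fix $f,v_1,v_2\in\cF$, with a common H\"older exponent $\alpha\le1$. We show in Appendix~\ref{APPholder} that, if $\xi_i=\xi_i'$ for $|i|\le k$, then
\begin{equation}\label{polyHolder}
d(T^j\pi\xi,T^j\pi\xi')\ll\varphi(\xi_0)^6\,\vartheta^k\qquad\text{for }0\le j\le\varphi(\xi_0).
\end{equation}
So the functions $S_jf\circ\pi$ (for $j\le\varphi$) and $v_i\circ T^j\circ\pi$ (for $j<\varphi$) vary by $O(\varphi^7\vartheta^{\alpha k})$ between such sequences. We extend them by continuity to the whole of each cylinder $\{\xi_0=a\}$. Put $\beta=\vartheta^{\alpha/224}$, so that
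\begin{equation}\label{interp}
\min(1,\varphi^7\vartheta^{\alpha k})\le\varphi^{1/8}\beta^{4k}.
\end{equation}

On $\Sigma^-$ and $\Sigma^+$ we use the distances $d^\pm=\beta^k$, where $k$ is the number of common symbols counted from the origin. Let $\cB$ be the Banach space of bounded Lipschitz maps
\[
\nu:\Sigma^+\to\Lip(\Sigma^-)^*,\qquad\xi^+\mapsto\nu[\xi^+].
\]
We call $\nu[\xi^+](1)$ the \emph{mass} of $\nu$; it is a Lipschitz function of $\xi^+$. For a function $g$ on $\Sigma$ we set $\langle\nu,g\rangle=\E\big[\nu[\xi^+](g(\cdot,\xi^+))\big]$, so that
\begin{equation}\label{pairing}
|\langle\nu,g\rangle|\le\|\nu\|_\cB\ \E\,\|g(\cdot,\xi^+)\|_{\Lip(\Sigma^-)}.
\end{equation}
Let $\be[\xi^+]$ be the conditional law of the past given the future. By (Y4), $\be\in\cB$, and $\langle\be,g\rangle=\E g$.

Let $\cH$ be the Banach algebra of bounded functions on $\Sigma^-\times\Sigma^+$ that are Lipschitz for $\max(d^-,d^+)^2$. The mixed second differences of $g\in\cH$ are at most $2\|g\|_\cH\min(d^-,d^+)^2\le2\|g\|_\cH\,d^-d^+$. Hence $\xi^+\mapsto g(\cdot,\xi^+)$ is Lipschitz with values in $\Lip(\Sigma^-)$, and multiplication by $g$ is an operator of norm $O(\|g\|_\cH)$ on $\cB$. By (Y4), $\|p_\ba\|_\cH\ll\PP[\ba]$.

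For $\ba\in\mathcal A^n$, define two operators of norm at most $1$ on $\cB$ by
\[
(\iota_\ba\nu)[\xi^+]=\nu[\ba\xi^+],\qquad(\jmath_\ba\nu)[\xi^+](\chi)=\nu[\xi^+]\big(\xi^-\mapsto\chi(\xi^-\ba)\big).
\]
For a function $g$ on $\Sigma$, let $g_a(\xi^-,\xi^+)=g(\xi^-,a\xi^+)$ and $L[g]=\sum_{a\in\mathcal A}\jmath_a\,p_ag_a\,\iota_a$. Then
\begin{equation}\label{multiplier}
\|L[g]\|\ll\sum_a\PP[a]\,\|g_a\|_\cH,\qquad\langle L[g]\nu,g'\rangle=\langle\nu,g\cdot g'\circ G\rangle .
\end{equation}
The first bound plays the role of the $L^1$ bound on the base of the tower in \cite[Section 5.3]{PT}. For $\operatorname{Im}s\ge0$ and $t\in\R$ we set
\[
E_{s,t}=e^{is\varphi+it\hat f},\qquad L_{s,t}=L[E_{s,t}],\qquad L=L_{0,0},
\]
\[
V_1=\sum_{j<\varphi}e^{is(\varphi-j)+it(\hat f-S_jf\circ\pi)}\,v_1\circ T^j\circ\pi,\qquad V_2=\sum_{j<\varphi}e^{isj+itS_jf\circ\pi}\,v_2\circ T^j\circ\pi .
\]
All estimates in this section are locally uniform in $t$.

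\subsection{Technical lemmas}

\begin{lem}\label{LEMsmooth}
In operator norm, $(s,t)\mapsto L_{s,t}$ is $C^1$ with $\frac34$-H\"older derivatives. The maps $(s,t)\mapsto L[V_1]$ and $(s,t)\mapsto L[V_2]$ are $\frac34$-H\"older.
\end{lem}

\begin{proof}
We have $|\hat f|\ll\varphi$. So a partial derivative of order $j\le2$ of $E_{s,t}$ is $O(\varphi^j)$, and it varies by $O(\varphi^j\min(1,\varphi^7\vartheta^{\alpha k}))$ between sequences that agree for $|i|\le k$. By \eqref{interp}, its restriction to $\{\xi_0=a\}$ has $\cH$-norm $O(\varphi(a)^{j+1/8})$. Interpolating between $j=1$ and $j=2$, the first derivatives of $(E_{s,t})_a$ are $\frac34$-H\"older with constant $O(\varphi(a)^{15/8})$. Since $\varphi\in L^{15/8}$, we conclude by \eqref{multiplier}. The argument for $V_1$ and $V_2$ is the same, their derivatives of order $j\le1$ having norm $O(\varphi(a)^{j+9/8})$.
\end{proof}

\begin{lem}\label{LEMspec}
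\begin{itemize}
\item[(a)] We have $\|L_{s,t}^n\|\ll n\,e^{-n\operatorname{Im}s}$. For real $s$, the essential spectral radius of $L_{s,t}$ is at most $\beta$.
\item[(b)] The operators $L^n$ converge exponentially fast in norm to $\nu\mapsto\langle\nu,1\rangle\be$.
\item[(c)] If $s$ is real and $1$ is in the spectrum of $L_{s,t}$, then there is a measurable function $w$ of modulus one on $\Sigma$ such that
\begin{equation}\label{cohom}
w\circ G=E_{s,t}\,w\quad\text{almost everywhere.}
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) We have
\[
L_{s,t}^n=\sum_{\ba\in\mathcal A^n}\jmath_\ba\,p_\ba E_\ba\,\iota_\ba,\qquad E_\ba(\xi^-,\xi^+)=\prod_{j<n}E_{s,t}\big(G^j(\xi^-,\ba\xi^+)\big).
\]
Let $\varphi_\ba\ge n$ be the sum of $\varphi$ over the letters of $\ba$, so that $\sum_\ba\PP[\ba]\varphi_\ba=n\bar\varphi$. The parameter $s$ enters $E_\ba$ only through the constant factor $e^{is\varphi_\ba}$, so we may assume that $s$ is real. By \eqref{interp}, $E_\ba$ varies by $O(\varphi_\ba\beta^{4k})$ when the $k$ symbols of $\xi^-$ and of $\xi^+$ closest to the origin are fixed. Thus $\|E_\ba\|_\cH\ll\varphi_\ba$, which proves the first claim.

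Fix $o^\pm\in\Sigma^\pm$. Define $\tilde E_\ba$ by replacing $\xi^+$ by $o^+$ in the factors with $j<n/2$, and $\xi^-$ by $o^-$ in the others. This is a function of $\xi^-$ times a function of $\xi^+$. It obeys the same variation bound as $E_\ba$, and $|E_\ba-\tilde E_\ba|\ll\varphi_\ba\beta^{2n}$. Since $\min(\beta^{4k},\beta^{2n})\le\beta^{2k}\beta^n$, we get $\|E_\ba-\tilde E_\ba\|_\cH\ll\varphi_\ba\beta^n$.

Next, set
\[
(\tilde\iota_\ba\nu)[\xi^+]=\nu[\ba o^+],\qquad(\tilde\jmath_\ba\nu)[\xi^+]=\nu[\xi^+](1)\cdot(\jmath_\ba\iota_\ba\be)[\xi^+].
\]
Clearly $\|\iota_\ba-\tilde\iota_\ba\|\ll\beta^n$. On elements of zero mass, $\jmath_\ba$ has norm $O(\beta^n)$, because one may subtract a constant from the test function. Hence $\|\jmath_\ba-\tilde\jmath_\ba\|\ll\beta^n$. Each operator $\tilde\jmath_\ba\,p_\ba\tilde E_\ba\,\tilde\iota_\ba$ has rank one. Their sum converges in norm, so it is compact, and it differs from $L_{s,t}^n$ by $O(n\beta^n)$.

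(b) The operators $L^n$ are uniformly bounded, they fix $\be$, and they have norm $O(\beta^n)$ on elements of zero mass. On the mass, $L$ acts as the transfer operator of the one-sided shift, which has a spectral gap by (Y4); see \cite{AD}. Therefore $L^n\nu$ is the sum of $\langle\nu,1\rangle\be$, of an exponentially small term, and of a bounded term of zero mass. Applying $L^n$ once more proves (b).

(c) By (a), there is $\nu\ne0$ with $L_{s,t}\nu=\nu$. Suppose that \eqref{cohom} has no solution. By ergodicity, the unitary operator $\mathcal Ug=E_{s,t}\cdot g\circ G$ on $L^2(\PP)$ then has no nonzero fixed vector. Let $g$ be a Lipschitz function of $\xi^-$ times the indicator of a cylinder of $\Sigma^+$. By von Neumann's theorem, the uniformly bounded functions $g_n=\frac1n\sum_{j<n}\mathcal U^jg$ tend to $0$ in $L^2$. Moreover $\langle\nu,g_n\rangle=\langle\nu,g\rangle$. By \eqref{interp},
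\[
\|g_n(\cdot,\xi^+)\|_{\Lip(\Sigma^-)}\ll\sum_{j\ge0}\varphi(\xi_j)\beta^{4j},
\]
which is integrable and does not depend on $n$.

Let $\nu_k=\sum_{\ba\in\mathcal A^k}\tilde\jmath_\ba\,p_\ba E_\ba\,\iota_\ba\nu$, so that $\|\nu-\nu_k\|_\cB\ll k\beta^k$. The measure $p_\ba(\xi^+)\,(\jmath_\ba\iota_\ba\be)[\xi^+]$ is the restriction of $\be[\xi^+]$ to the pasts that end with $\ba$. So $\nu_k$ is $\be$ multiplied by a function $D_k$ with $|D_k|\ll\sum_{j=1}^k\varphi(\xi_{-j})$, which is integrable. By \eqref{pairing},
\[
|\langle\nu,g\rangle|\le|\E[D_k\,g_n]|+O(k\beta^k).
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $\langle\nu,g\rangle=0$. As $\nu$ is continuous and $\PP$ has full support, this forces $\nu=0$, a contradiction.
\end{proof}

By Lemmas~\ref{LEMsmooth} and \ref{LEMspec}(b), ordinary perturbation theory applies for real $(s,t)$ near $(0,0)$. The operator $L_{s,t}$ has a simple eigenvalue $\lambda(s,t)$ close to $1$, with eigenprojector $\Pi_{s,t}$, and the rest of its spectrum lies in a fixed disc of radius less than $1$. Both $\lambda$ and $\Pi$ are $C^1$ with $\frac34$-H\"older derivatives, and $\partial_s\lambda(0,0)=i\bar\varphi$.

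\section{Expansion of $\lambda$: proofs of Propositions~\ref{PROPlambda} and~\ref{PROPchar}}\label{SEClambda}

\begin{proof}[Proof of Proposition~\ref{PROPlambda}]
Let $\nu_t$ be the leading eigenvector of $L_{0,t}$, normalized by $\langle\nu_t,1\rangle=1$. By \eqref{Kac}, $\E\hat f=0$. Hence
\begin{equation}\label{PsiV}
1-\lambda(0,t)=\langle(L-L_{0,t})\nu_t,1\rangle=\E\,\psi(t\hat f)+\langle(L-L_{0,t})(\nu_t-\be),1\rangle .
\end{equation}
By Lemma~\ref{LEMsmooth},
\[
L_{0,t}=L+itL[\hat f]+O(|t|^{7/4}),\qquad\nu_t=\be+it\sum_{n\ge0}L^nL[\hat f]\be+O(|t|^{7/4}).
\]
So the last term of \eqref{PsiV} equals $t^2\sum_{n\ge1}\E[\hat f\cdot\hat f\circ G^n]+O(|t|^{11/4})$. The series converges exponentially fast by Lemma~\ref{LEMspec}(b).

We turn to the scalar term. When $z$ is large, the collisions with each segment between $x$ and $Fx$ have angle $O(1/z)$. They form an arithmetic progression of step $\asymp1/z$ that runs through the whole segment. Comparing with a Riemann sum, we get
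\[
|S_Rf-IR|\ll z^{1-\alpha}+R_c .
\]
By \eqref{Pareto}, \eqref{Rz} and \eqref{moments}, $H=\hat f-I\varphi$ belongs to $L^q(\PP)$ for some $q>2$. Since $|\psi'(x)-x|\le2|x|^{1+\eps}$ and $|\hat f|\ll\varphi$,
\[
\E\,\psi(t\hat f)=\E\,\psi(tI\varphi)+\tfrac{t^2}2\E[2I\varphi H+H^2]+O\big(|t|^{2+\eps}\,\E[|H|\varphi^{1+\eps}]\big).
\]
The expectations are finite for small $\eps$. Proposition~\ref{PROPphi} now gives the expansion, with a constant $\kappa$ that does not depend on the choice of $\beta$.

If $I=0$, the computation gives $2\bar\varphi\kappa=\sum_{n\in\Z}\E[\hat f\cdot\hat f\circ G^n]$. This is the asymptotic variance of $\hat f$, so $\kappa\ge0$. Suppose that $\kappa=0$. As the correlations decay exponentially, the Birkhoff sums of $\hat f$ are then bounded in $L^2$. Hence $\hat f=\chi\circ G-\chi$ for some real $\chi\in L^2$. Then $w=e^{i\chi}$ solves \eqref{cohom} with $(s,t)=(0,1)$, and $f$ is not aperiodic by Lemma~\ref{LEMcohom}(c).
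\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROPchar}]
\emph{The renewal equation.} By \eqref{Kac},
\[
C_n(t)=\bar\varphi^{-1}\,\E\sum_{j<\varphi}\big(v_1\,e^{itS_nf}\,v_2\circ T^n\big)\circ T^j\circ\pi .
\]
The terms with $j+n<\varphi$ contribute $O(\E(\varphi-n)_+)=O(n^{-3/4})$. Let $\tilde C_n(t)$ be the contribution of the others. We sort these according to the number $k\ge1$ of returns to the base up to time $j+n$. For $\operatorname{Im}s>0$, \eqref{multiplier} and Lemma~\ref{LEMspec}(a) give
\begin{align*}
\mathcal G(s,t):=\sum_ne^{isn}\tilde C_n(t)&=\bar\varphi^{-1}\sum_{k\ge1}\E\Big[V_1\cdot\prod_{i=1}^{k-1}E_{s,t}\circ G^i\cdot V_2\circ G^k\Big]\\
&=\bar\varphi^{-1}\big\langle L[V_2]\,(1-L_{s,t})^{-1}L[V_1]\be,\,1\big\rangle .
\end{align*}
If $1-L_{s,t}$ is invertible for all real $s$, then $\mathcal G(\cdot,t)$ extends continuously to the real line, and
\begin{equation}\label{Fourier}
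\tilde C_n(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-ins}\,\mathcal G(s,t)\,ds .
\end{equation}

\emph{Proof of (b).} If $f$ is aperiodic and $t\ne0$, invertibility follows from Lemmas~\ref{LEMspec}(c) and \ref{LEMcohom}(c). By Lemma~\ref{LEMsmooth}, $\mathcal G(\cdot,t)$ is $\frac34$-H\"older, locally uniformly in $t\ne0$. So $\tilde C_n(t)=O(n^{-3/4})$.

\emph{Proof of (a).} Let $q$ be the greatest common divisor of the values of $\varphi$, and let $s_j=2\pi j/q$. Then $L_{s+s_j,t}=L_{s,t}$. By Lemmas~\ref{LEMspec}(c) and \ref{LEMcohom}(b), $1-L_{s,0}$ is invertible for all real $s$ other than the $s_j$. Put
\[
B(t)=-i\,\partial_s\lambda(0,t)=\bar\varphi+O(|t|^{3/4}),\qquad\Lambda(t)=\frac{1-\lambda(0,t)}{B(t)} .
\]
By Proposition~\ref{PROPlambda}, $\Lambda$ has the announced expansion, and $\arg\Lambda(t)\to0$ as $t\to0$. We can write
\[
1-\lambda(s,t)=B(t)\big(\Lambda(t)-is\big)+e(s,t),\qquad|e|\ll|s|^{7/4},\quad|\partial_se|\ll|s|^{3/4}.
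\]
Thus there is $\delta_1\in(0,\pi/q)$ such that, for $|s|\le\delta_1$ and small $t$,
\begin{equation}\label{lower}
|1-\lambda(s,t)|\asymp|\Lambda(t)-is|\asymp|\Lambda(t)|+|s| .
\end{equation}
Away from the $s_j$, invertibility persists for small $t$ by compactness. Hence \eqref{Fourier} holds for $0<|t|\le\delta$ if $\delta$ is small.

Let $\chi$ be a smooth function supported in $(-\delta_1,\delta_1)$ and equal to $1$ near $0$. Set
\[
c(s,t)=\bar\varphi^{-1}\big\langle L[V_2]\,\Pi_{s,t}\,L[V_1]\be,1\big\rangle,
\]
which is $\frac34$-H\"older near each point $(s_j,0)$. On the circle $\R/2\pi\Z$, the function $\mathcal G(\cdot,t)$ differs from $\sum_{j=0}^{q-1}\chi(s-s_j)\,c(s,t)/(1-\lambda(s-s_j,t))$ by a function that is $\frac34$-H\"older uniformly in $t$. That function contributes $O(n^{-3/4})$ to \eqref{Fourier}.

Fix $j$ and consider
\[
\mathcal E(s)=\chi(s)\Big(\frac{c(s_j+s,t)}{1-\lambda(s,t)}-\frac{c(s_j,t)}{B(t)(\Lambda(t)-is)}\Big).
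\]
The bracket equals
\[
\frac{c(s_j+s,t)-c(s_j,t)}{1-\lambda(s,t)}-\frac{c(s_j,t)\,e(s,t)}{B(t)(\Lambda(t)-is)(1-\lambda(s,t))}.
\]
By \eqref{lower}, uniformly in $t$, we have $|\mathcal E(s)|\ll|s|^{-1/4}$. For $|s|\ge2\pi/n$ we also have
\[
|\mathcal E(s+\tfrac\pi n)-\mathcal E(s)|\ll n^{-3/4}|s|^{-1}+n^{-1}|s|^{-5/4}\ll n^{-3/4}|s|^{-1}.
\]
Therefore
\[
\Big|\int e^{-ins}\mathcal E(s)\,ds\Big|\le\frac12\int|\mathcal E(s+\tfrac\pi n)-\mathcal E(s)|\,ds\ll n^{-3/4}\log(n+1).
\]
Next, since $\operatorname{Re}\Lambda(t)>0$,
\[
\frac1{2\pi}\int\frac{\chi(s)\,e^{-ins}}{\Lambda(t)-is}\,ds=e^{-n\Lambda(t)}+O(1/n).
\]
Indeed, without $\chi$ the improper integral equals $e^{-n\Lambda(t)}$, and the part with $1-\chi$ is $O(1/n)$ by integration by parts. We have proved that
\[
C_n(t)=e^{-n\Lambda(t)}\sum_{j=0}^{q-1}e^{-ins_j}\frac{c(s_j,t)}{B(t)}+O(n^{-2/3}),
\]
uniformly in $0<|t|\le\delta$. By continuity this also holds at $t=0$. The sum is periodic in $n$, and $C_n(0)\to\mu(v_1)\mu(v_2)$ because $T$ is mixing. So at $t=0$ the sum equals $\mu(v_1)\mu(v_2)$ for every $n$. As the sum is $\frac34$-H\"older in $t$, (a) follows.
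\end{proof}

\section{Expansions in the central and local limit theorems}\label{SECproofs}

Assume that $\sigma^2>0$ or $\kappa>0$, and fix $K$. For $|u|\le(\log n)^{K+2}$, the definition \eqref{defbn} of $b_n$ gives
\[
n\Lambda(u/b_n)=\tfrac12u^2-\eta_nu^2\log(-iu)+O(n^{-\eps}).
\]
In this range, $|\eta_nu^2\log(-iu)|\le1+u^2/4$ for large $n$. Proposition~\ref{PROPchar}(a) and Taylor's formula then yield
\begin{multline}\label{Taylor}
\Big|C_n\Big(\frac u{b_n}\Big)-\mu(v_1)\mu(v_2)\,e^{-u^2/2}\sum_{k=0}^K\frac{(\eta_nu^2\log(-iu))^k}{k!}\Big|\\
\ll\big|\eta_nu^2\log(-iu)\big|^{K+1}e^{-u^2/4}+n^{-\eps}.
\end{multline}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem~\ref{THMCLT}]
Take $v_1=v$ and $v_2=1$. The function $\sum_{k\le K}\eta_n^k\Phi_k$ has bounded variation, a uniformly bounded derivative, and limits $0$ and $1$ at $-\infty$ and $+\infty$. Let $\mathcal D_n(u)$ be the left side of \eqref{Taylor}, and let $U=(\log n)^{K+2}$. By Esseen's smoothing inequality \cite[Chapter V, Theorem 2]{Pet}, the error in \eqref{EQCLT} is
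\[
\ll\int_{-U}^U\frac{\mathcal D_n(u)}{|u|}\,du+\frac1U .
\]
For $|u|\le1/n$ we have $\mathcal D_n(u)\ll|u|\sqrt n$, because $|S_nf|/b_n\ll\sqrt n$. By \eqref{Taylor}, the range $1/n\le|u|\le U$ contributes $O(\eta_n^{K+1}+n^{-\eps}\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORrate}]
By \eqref{sizebn},
\[
\frac{\sqrt{\sigma^2n\log n}}{b_n}=1-\frac{\log\log n}{2\log n}+O\Big(\frac1{\log n}\Big).
\]
Since $\sup_y|y|\fg_0(y)=1/\sqrt{2\pi e}$, Theorem~\ref{THMCLT} with $K=0$ gives \eqref{rate1}.

With $K=1$, the distribution function of $S_nf/b_n$ is $\Phi_0+\eta_n\Phi_1+O(\eta_n^2)$. So in \eqref{rate2} we need only consider the Gaussian distribution functions $\Phi_0(\frac{y-a}{1+c})$ that are within $O(\eta_n)$ of $\Phi_0$. Evaluating at $y=0$ and $y=1$ shows that $a$ and $c$ are then $O(\eta_n)$. Hence
\[
\Phi_0\Big(\frac{y-a}{1+c}\Big)=\Phi_0(y)-(a+cy)\fg_0(y)+O(\eta_n^2),
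\]
and the infimum is $c_*\eta_n+O(\eta_n^2)$. If $c_*$ were zero, the Fourier transform of $\fg_1$ would be a polynomial times $e^{-u^2/2}$, which it is not. The last claim follows from
\[
\Phi_1(0)=\frac1{2\pi}\int_\R iu\log(-iu)\,e^{-u^2/2}\,du=\frac14\int_\R|u|e^{-u^2/2}\,du=\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMflow}]
Let $g\in\cF$ be centered. The truncation inequality gives $\mu(|S_kg|>y)\le\frac y2\int_{-2/y}^{2/y}|1-\mu(e^{itS_kg})|\,dt$. Together with Proposition~\ref{PROPchar}(a), this shows that for large $y$,
\begin{equation}\label{tailS}
\mu(|S_kg|>y)\ll k\,y^{-2}\log y+y^{-3/4}+k^{-2/3}.
\end{equation}
This is first obtained when $I(g)>0$. It extends to every centered $g$, which is a difference of two such functions.

A random point of $Q\times S^1$ can be written $\phi_sx$ with $0\le s<\tau(x)$, where $x$ has the bounded density $v=\tau/\mu(\tau)\in\cF$. Let $n'$ be the number of collisions up to time $\mathsf t$. Then $S_{n'}\tau(x)=\mathsf t+O(1)$, and the integral of $\mathsf F$ equals $S_{n'}f(x)+O(1)$.

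Apply \eqref{tailS} to $\tau-\mu(\tau)$ with $k=n\pm\lfloor n^{3/5}\rfloor$ and $y\asymp n^{3/5}$. It shows that $|n'-n|\le n^{3/5}$ outside a set of probability $O(n^{-1/5}\log n)$. Next apply \eqref{tailS} to $f$ with $y=n^{9/20}$, for the $O(n^{3/20})$ positive multiples $k\le n^{3/5}$ of $\lceil n^{9/20}\rceil$. Each of these probabilities is $O(n^{-3/10}\log n)$. Since $f$ is bounded and $\mu$ is invariant, $|S_{n'}f-S_nf|\ll n^{9/20}$ outside a set of probability $O(n^{-1/8})$.

Finally, $n^{9/20}/b_n\ll n^{-1/20}$ and the functions $\Phi_k$ are Lipschitz. The result therefore follows from Theorem~\ref{THMCLT}.
\end{proof}

\subsection{The local limit theorem}

\begin{proof}[Proof of Theorem~\ref{THMLLT}]
Let $f$ be aperiodic. By Proposition~\ref{PROPlambda}, $\sigma^2>0$ or $\kappa>0$. Let $g$ be continuous and integrable, with compactly supported transform $\hat g(t)=\int g(x)e^{-itx}dx$. By Fourier inversion,
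\begin{equation}\label{inversion}
b_n\int_Mv_1\,g(S_nf-y)\,v_2\circ T^n\,d\mu=\frac1{2\pi}\int_\R\hat g(u/b_n)\,e^{-iuy/b_n}\,C_n(u/b_n)\,du .
\end{equation}
For small $\delta$ and $|t|\le\delta$, we have $\operatorname{Re}\Lambda(t)\gg t^2(1+\sigma^2\log\frac1{|t|})$. Hence $n\operatorname{Re}\Lambda(u/b_n)\gg u^2$ for $|u|\le b_n^{1/2}$. For $b_n^{1/2}\le|u|\le\delta b_n$, it is $\gg u^2/\log n\gg|u|$. By both parts of Proposition~\ref{PROPchar}, the range $|u|\ge(\log n)^2$ therefore contributes $O(b_nn^{-2/3})=O(n^{-1/7})$ to \eqref{inversion}.

On the range $|u|\le(\log n)^2$ we use \eqref{Taylor}. If $\hat g$ is Lipschitz, we may replace $\hat g(u/b_n)$ by $\hat g(0)$ at a polynomially small cost, and we obtain (b). If $\hat g$ is only continuous, we obtain that \eqref{inversion} equals $\hat g(0)\mu(v_1)\mu(v_2)\fg_0(y/b_n)+o(1)$, uniformly in $y$. The indicator of $J$ lies between two such functions $g$ whose integrals are arbitrarily close to $|J|$, for instance the Beurling--Selberg functions. This proves (a) for nonnegative $v_1,v_2$, and the general case follows by linearity.

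For (c), fix $t\ne0$ and nonnegative $v_1,v_2\in\cF$. Consider the image of the measure $v_1\cdot v_2\circ T^n\,d\mu$ under $S_nf$. Its total mass tends to $\mu(v_1)\mu(v_2)$ by mixing. Summing \eqref{EQLLT} over unit intervals shows that, for large $A$ and then large $n$, it gives arbitrarily small mass to the complement of $[-Ab_n,Ab_n]$. Summing \eqref{EQLLT} over the translates of an interval by $\frac{2\pi}t\Z$ then shows that it becomes equidistributed modulo $\frac{2\pi}t$. Hence $C_n(t)\to0$.

By linearity and density, the same holds for all complex $v_1,v_2\in L^2(\mu)$. If $w\circ T=e^{is+itf}w$ with $|w|=1$, the choice $v_1=w$, $v_2=\bar w$ gives $|C_n(t)|=1$, a contradiction.
\end{proof}

\appendix

\section{Aperiodicity}\label{APPaper}

We use the classical temporal distance function. Draw independently two pasts $\xi^{0,-},\xi^{1,-}$ and two futures $\xi^{0,+},\xi^{1,+}$ from the marginals of $\PP$, and set $\xi^{ij}=(\xi^{i,-},\xi^{j,+})$. By (Y4), the law of each $\xi^{ij}$ has a density with respect to $\PP$ that is bounded above and below. For $f\in\cF$ let
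\[
D_f=\sum_{n\in\Z}\ \sum_{i,j\in\{0,1\}}(-1)^{i+j}\hat f(G^n\xi^{ij}).
\]
For $n\ge0$ we pair the terms with the same future, and for $n<0$ those with the same past. Since $\varphi(\xi_n)=O(|n|)$ almost surely, \eqref{polyHolder} shows that the series converges almost surely. It is linear in $f$.

\begin{lem}\label{LEMcohom}
Suppose that \eqref{cohom} has a measurable solution $w$ of modulus one, with $s$ and $t$ real.
\begin{itemize}
\item[(a)] Almost surely, $tD_f\in2\pi\Z$.
\item[(b)] If $t=0$, then $s\var\varphi(a)\in2\pi\Z$ for all $a\in\mathcal A$.
\item[(c)] If $t\ne0$, then $f$ is not aperiodic.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi,\xi'$ be two of the $\xi^{ij}$ with the same future. Approximating $w$ in $L^1$ by functions of finitely many coordinates, we see that $w(G^n\xi)/w(G^n\xi')\to1$ in probability. Iterating \eqref{cohom} gives
\[
\frac{w(\xi)}{w(\xi')}=\exp\Big(-it\sum_{n\ge0}\big(\hat f(G^n\xi)-\hat f(G^n\xi')\big)\Big).
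\]
In the same way, if $\xi$ and $\xi'$ have the same past, then
\[
\frac{w(\xi)}{w(\xi')}=\exp\Big(it\sum_{n<0}\big(\hat f(G^n\xi)-\hat f(G^n\xi')\big)\Big).
\]
Multiplying four such identities gives (a). If $t=0$, they show that $w$ is constant, which gives (b).

For (c), note that $\pi\xi$ determines $\xi^+$ and all the values $E_{s,t}(G^n\xi)$ with $n\ge0$. For large $n$, the function $w\circ G^n$ is close in $L^1$ to a function of $\xi^+$. By \eqref{cohom}, $w$ is therefore a function of $\pi\xi$.

Consider the tower $\{(\xi,j):0\le j<\varphi(\xi)\}$, with its invertible map $\hat T$ and the factor map $\hat\pi(\xi,j)=T^j\pi\xi$ onto $(M,\mu)$. The function $\hat w(\xi,j)=w(\xi)e^{ijs+itS_jf(\pi\xi)}$ satisfies $\hat w\circ\hat T=e^{is+itf\circ\hat\pi}\hat w$. Since $T$ is invertible, $\hat w$ is a function of $\hat\pi(\xi,j)$ and $j$. So its conditional law given $\hat\pi$ is atomic, and in particular it is not the Haar measure of the circle.

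Hence, for some $k\ge1$, the conditional expectation $w_k=\E[\hat w^k\,|\,\hat\pi]$ is a nonzero function on $M$. It satisfies $w_k\circ T=e^{iks+iktf}w_k$, and its modulus is constant by ergodicity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROPaper}]
Let $\mathcal N$ be the linear space of those $f\in\cF$ for which $D_f$ almost surely takes its values in a countable set. It contains the constants. If $w\circ T=e^{is+itf}w$ with $t\ne0$, then $w\circ\pi$ solves \eqref{cohom}, so $f\in\mathcal N$ by Lemma~\ref{LEMcohom}(a).

It remains to show that $\tau\notin\mathcal N$. We use the well known identification of $D_\tau$ with an area (compare \cite[Chapter 6]{CM}). The first variation of length reads $d\tau=T^*\varpi-\varpi$, where $\varpi=\sin\theta\,dr$ for a suitable orientation. Sum this identity forwards along the two stable arcs, and backwards along the two unstable arcs, that join the four points $\pi\xi^{ij}$. The sums telescope and the arcs shrink, so $D_\tau$ is the integral of $\varpi$ around this quadrilateral. By Stokes' formula, it is the signed area of the quadrilateral for the form $\cos\theta\,dr\,d\theta$.

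Curves have zero $\mu$-measure, so the two unstable leaves are almost surely distinct. Fix these leaves and $\xi^{0,+}$. The values of $D_\tau$ for two different futures $\xi^{1,+}$ differ by the area of a nondegenerate quadrilateral. Thus $D_\tau$ is an injective function of $\xi^{1,+}$, whose law has no atoms. So the law of $D_\tau$ has no atoms.
\end{proof}

\section{Proof of the bound \eqref{polyHolder}}\label{APPholder}

Let $x,x'\in X$ have the same return time $R$ and visit the same sets $M_i$ until they return. Put $d=d(x,x')$. By (Y2) and (Y3), it suffices to show that $d(T^jx,T^jx')\ll R^6d$ for $0\le j<R$.

Along the semicircle, $T$ acts as $(r,\theta)\mapsto(r+\pi-2\theta,\theta)$, with $r$ taken modulo $2\pi$. So the distance is $O(Rd)$ up to the last collision with the semicircle.

Suppose that the orbit then hits a segment, making an angle $\omega'$ with it. The line along which it leaves the semicircle passes at distance at least $\cos\omega'-\ell\sin\omega'$ from the centre of the cap. Hence $\pi-2|\theta|\ll\sqrt{\omega'}$. The collision points are spaced by $\pi-2|\theta|$ and run through the whole semicircle, so $R\gg1/\sqrt{\omega'}$. That is, $\omega'\gg R^{-2}$, and the same holds for the orbit of $x'$.

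After unfolding, each collision with a segment has abscissa $r_0\pm h_0\cot\omega'$. Here $r_0$ is the abscissa of the last collision with the semicircle, and $h_0=O(R)$ is the vertical distance travelled since then. Between the two orbits, each of $r_0$, $h_0$ and $\omega'$ differs by $O(Rd)$. So the abscissas differ by $O(Rd\cdot R\cdot R^4)$, as required. \qed

\end{document}
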